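\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathbb N}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf A DICHOTOMY FOR THE $W^*$-DERIVED SETS OF SUBSPACES}
\centerline{\bf OF A BANACH SPACE IN ITS SECOND DUAL}
\bigskip

Let $X$ be a real Banach space, regarded as a subspace of $X^{**}$. For a
subset $A$ of a dual space, $A_{(1)}$ denotes the set of $w^*$-limits of
sequences from $A$. Following Banach [1], put $A_{(0)}=A$ and
$$A_{(\alpha)}=\bigcup_{\beta<\alpha}(A_{(\beta)})_{(1)}\qquad(\alpha>0).$$
The {\it order} of $A$ is the least $\alpha\le\omega_1$ with
$A_{(\alpha)}=A_{(\alpha+1)}$.

In the dual of a separable space $Z$ the orders obey a dichotomy. If $Z$ is
quasireflexive, all subspaces of $Z^*$ have order at most one. Otherwise, by
Ostrovskii's theorem [2], every countable successor ordinal occurs. For convex
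sets the dividing line is reflexivity [3]. These results do not describe the
one subspace that is given in advance, namely $X$ in $X^{**}$. Its derived
sets are the {\it intrinsic Baire classes} of $X$, and its order is the
{\it Baire order} of $X$ [4]. The first class has a general theory [5]. The
higher classes have been studied through examples and special classes of
spaces, most recently in [6] (see Commentary). We prove that both dichotomies
have counterparts here, for all Banach spaces, with $X_{(2)}/X_{(1)}$ in the
role of $Z^{**}/Z$.

For a closed subspace $Y\subset X$ we identify $Y^{**}$ with the $w^*$-closure
of $Y$ in $X^{**}$. Thus the sets $Y_{(\alpha)}$ do not depend on the ambient
space. Limits in second duals are $w^*$-limits unless stated otherwise. Two
facts from [5] will be used.

(F1) If $C\subset X$ is convex, then $C_{(1)}$ is the intersection of
$X_{(1)}$ with the $w^*$-closure of $C$. (If $x_n\to v$ and $v$ is in this
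closure, then $C$ is at distance zero from each set
${\rm conv}\{x_n:n\ge m\}$ by the separation theorem.) In particular, each
$v\in X_{(1)}$ is the limit of a sequence in $X$ bounded by $\|v\|$. Also,
$X_{(1)}$ is norm closed [7].

(F2) If $X$ is separable and $v\in X^{**}\setminus X_{(1)}$, then there are a
nonempty $w^*$-compact set $K\subset B_{X^*}$ and numbers $c_1<c_2$ such that
$K\cap\{v<c_1\}$ and $K\cap\{v>c_2\}$ are both dense in $K$.

By (F1), a functional of the first class stays in the first class of every
subspace whose second dual contains it. The second class behaves in the
opposite way.
\medskip

{\bf THEOREM.} {\it Let $X$ be a Banach space, let
$u\in X_{(2)}\setminus X_{(1)}$, and let $\alpha\ge1$ be a countable ordinal.

{\rm(a)} If $\dim X_{(2)}/X_{(1)}=\infty$, then $X$ has a separable closed
subspace $Y$ with $u\in Y_{(\alpha+1)}\setminus Y_{(\alpha)}$.

Whatever this dimension is, the following hold.

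{\rm(b)} $X$ has a bounded closed convex subset $C$ of order exactly
$\alpha+1$ with $u\in C_{(\alpha+1)}\setminus C_{(\alpha)}$.

{\rm(c)} $X$ has a separable closed subspace $Y$ with
$u\in Y^{**}\setminus Y_{(\omega_1)}$.}
\medskip

Remarks. 1. The hypothesis of (a) is necessary for $\alpha\ge2$. Suppose that
$X_{(2)}/X_{(1)}$ is finite-dimensional and $Y\subset X$ is a closed subspace.
By (F1), $Y_{(2)}=Y_{(1)}\oplus F$, where $Y_{(1)}$ is norm closed and
$\dim F<\infty$. The $F$-components of a $w^*$-convergent sequence in
$Y_{(2)}$ have a norm convergent subsequence. Hence $Y_{(3)}=Y_{(2)}$.
Likewise (b) is sharp: if $X_{(2)}=X_{(1)}$, then every convex subset of $X$
has order at most one by (F1).

2. Consequently, {\it the supremum of the Baire orders of the closed subspaces
of a Banach space is always $0$, $1$, $2$ or $\omega_1$.} The four cases are
$$X=X_{(1)},\quad X\ne X_{(1)}=X_{(2)},\quad
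0<\dim X_{(2)}/X_{(1)}<\infty,\quad \dim X_{(2)}/X_{(1)}=\infty.$$
They are represented by $\ell_2$, $c_0$, the Example below, and $C[0,1]$. In
particular, every space of Baire order at least three has subspaces whose
orders exceed any given countable ordinal. Part (a) determines the class of
$u$ exactly, but gives only a lower bound for the order of $Y$.

3. In (a) and (c), $u$ is a function of the second Baire class on
$(B_{Y^*},w^*)$ and satisfies the barycentric formula
$u(\int f\,d\mu(f))=\int u\,d\mu$ for Borel probabilities $\mu$. Indeed, we may
assume $X$ separable, and both properties hold on $B_{X^*}$. They pass through
the continuous affine surjection $B_{X^*}\to B_{Y^*}$, the first by Saint
Raymond's theorem [8] and the second by lifting measures. Talagrand [9]
constructed a space with such a functional outside all intrinsic classes. By
(c), every space of Baire order at least two contains an example of this
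phenomenon.
\medskip

An {\it interval} will mean a nonempty interval of $\N=\{1,2,\dots\}$, finite
or infinite. Suppose that $W$ is a Banach space and that functionals
$\varphi_I\in W^*$, indexed by intervals, satisfy
\begin{equation}
\sum_l|\varphi_{I_l}(x)|\le M\|x\|\qquad
(x\in W,\ I_l\text{ pairwise disjoint}).
\end{equation}
Call $\eta\in W^{**}$ {\it tight} if $\eta(\varphi_{[p,\infty)})\to0$ as
$p\to\infty$. For $k<q$ put
$$\rho_{kq}=\varphi_{[k,\infty)}-\varphi_{[k+1,\infty)}
-\varphi_{[k,q]}+\varphi_{[k+1,q]}.$$

{\bf Lemma 1.} {\it Assume {\rm(1)}, and let $\eta_m\to\eta$ in $W^{**}$.

{\rm1)} $\sup_m\sup_{q\ge p}|\eta_m(\varphi_{[p,q]})|\to0$ as $p\to\infty$.

{\rm2)} Suppose that all $\eta_m$ are tight and that, for some $p_0$, we have
$\lim_q\eta_m(\rho_{kq})=0$ for all $m$ and all $k\ge p_0$. Then $\eta$ is
tight.}

Proof. By (1), $\sum_l|\xi(\varphi_{I_l})|\le M\|\xi\|$ for $\xi\in W^{**}$ and
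disjoint $I_l$. If 1) fails, there are $\varepsilon>0$, disjoint finite
intervals $I_l$ and indices $m_l$ with
$|\eta_{m_l}(\varphi_{I_l})|>\varepsilon$. No index can occur infinitely
often, so $m_l\to\infty$. Phillips' lemma [10, Chapter VII] says that
$\sum_l|\nu_m(e_l)|\to0$ for every $w^*$-null sequence $(\nu_m)$ in
$\ell_\infty^*$. Apply it to the images of $\eta_m-\eta$ under the second
adjoint of the operator $x\mapsto(\varphi_{I_l}(x))_l\in\ell_1$. It gives
$(\eta_{m_l}-\eta)(\varphi_{I_l})\to0$. Since $\eta(\varphi_{I_l})\to0$, this
is a contradiction.

For 2), let $p_0\le p<r\le q$. Then
$$\varphi_{[p,\infty)}-\varphi_{[p,q]}
=\sum_{k=p}^{r-1}\rho_{kq}+\varphi_{[r,\infty)}-\varphi_{[r,q]}.$$
Apply $\eta_m$, and let first $q$ and then $r$ tend to infinity. The
hypotheses and 1) give
$\eta_m(\varphi_{[p,\infty)})=\lim_q\eta_m(\varphi_{[p,q]})$. By 1) again,
$\sup_m|\eta_m(\varphi_{[p,\infty)})|\to0$. Thus $\eta$ is tight. $\square$
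\medskip

Proof of the theorem. The main step is to find one and the same pattern in
every space with $X_{(2)}\ne X_{(1)}$. For a finitely supported scalar array
$a=(a_{kn})_{1\le k<n}$ put
$$a(I)=\sum_{k,n\in I,\ k<n}a_{kn},\qquad N(a)=\sup\sum_l|a(I_l)|,$$
the supremum being over finite families of disjoint intervals. Note that
$a(I)=0$ for a one-point interval. A tail of a column is a signed sum of at
most four numbers $a(I)$, so
\begin{equation}
\Big|\sum_{n>q}a_{kn}\Big|\le4N(a)\qquad(q\ge k).
\end{equation}
In particular, $N$ is a norm.
\medskip

{\bf Lemma 2.} {\it Let $u\in X_{(2)}\setminus X_{(1)}$. Suppose that either
$J=\{1\}$, or $J=\N$ and $\dim X_{(2)}/X_{(1)}=\infty$. There are
$x^j_{kn}\in X$, $d^j_k\in X_{(1)}$ and $u^j\in X_{(2)}$
$(j\in J,\ 1\le k<n)$, with $u^1=u$, such that:

{\rm1)} $\lim_nx^j_{kn}=d^j_k$, $\ \lim_kd^j_k=u^j$, and
$\sum_j\sup_{k,n}\|x^j_{kn}\|<\infty$;

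{\rm2)} for each $i\in J$ there is $M_i<\infty$ such that, for all finitely
supported families of scalars $(a^j_{kn})$,}
$$N(a^i)\le M_i\Big\|\sum_{j,k,n}a^j_{kn}x^j_{kn}\Big\|.$$

We postpone the proof of this lemma and derive the theorem from it. Let $W$ be
the closed span of the vectors $x^j_{kn}$. By 2), for each $i$ the formula
$$\varphi^i_I\Big(\sum a^j_{kn}x^j_{kn}\Big)=a^i(I)$$
defines functionals on $W$ satisfying (1). We speak of $i$-tight elements
accordingly. The functional $\rho^i_{kq}$ equals $1$ on $x^i_{kn}$ for $n>q$
and vanishes on all other vectors of the arrays. By density,
\begin{equation}
\text{every $x\in W$ is $i$-tight and satisfies }\lim_q\rho^i_{kq}(x)=0.
\end{equation}
On the other hand, $u(\varphi^1_{[p,\infty)})=1$ for all $p$, so $u$ is not
$1$-tight. When $J=\{1\}$ we omit the upper index.

Define a tree $S$ of finite strictly increasing sequences in $\N$, with labels
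$r(s)$ that are zero or successor ordinals. Write $sk$ for $s$ followed by
$k$. Start with $r(\emptyset)=\alpha+1$. A node with label $0$ is a leaf. If
$r(s)=\gamma+1$, include all increasing extensions $sk$. Give them the label
$\gamma$ if $\gamma$ is zero or a successor, and successor labels increasing
to $\gamma$ otherwise. Then
\begin{equation}
r(s)>\beta+1\quad\Longrightarrow\quad r(sk)>\beta\text{ for all large }k.
\end{equation}
Let $T=\{t\in S:r(t)\ge2\}$.

Suppose that we have arrays $x^t_{kn},d^t_k,u^t$, indexed by $t\in T$, which
satisfy condition 1) of Lemma 2, with $u^\emptyset=u$. For $s\in S$ put
$y_s=\sum_{t\in T}y^t_s$, where
$$y^t_s=\begin{cases}
u^t&\text{if }s=t,\\
d^t_k&\text{if }s=tk,\\
x^t_{kn}&\text{if $s$ equals or extends }tkn,\\
0&\text{otherwise.}
\end{cases}$$
These sums are finite and uniformly bounded. Neither a leaf nor its parent
belongs to $T$, so $y_s\in X$ for every leaf $s$. For every other $s$ we have
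$\lim_ny_{sn}=y_s$, because the extra term $u^{sn}$, when present, tends to
zero in norm. Let $L=\{y_s:s\text{ is a leaf}\}$. Induction on $r(s)$ gives
\begin{equation}
y_s\in L_{(r(s))},\qquad\text{and in particular}\qquad
u=y_\emptyset\in L_{(\alpha+1)}.
\end{equation}

{\it Part} (a). Use Lemma 2 with $J=\N$. Assign distinct arrays to the nodes
of $T$, the first one to $\emptyset$, and let $Y$ be the closed span of $L$.
If $tk\in T$, then
\begin{equation}
\rho^t_{kq}=\varphi^{tk}_{[q+1,\infty)}\quad\text{on }Y\qquad(q>k).
\end{equation}
Indeed, for a leaf $s$ both sides equal $1$ at $y_s$ if $s$ begins with $tkn$
for some $n>q$, and both equal $0$ otherwise.

We claim that every element of $Y_{(\beta)}$ is $t$-tight whenever $t\in T$
and $r(t)>\beta$. For $\beta=0$ this is (3), and limit stages are unions.
Assume the claim for $\beta$. Let $r(t)>\beta+1$, and let
$\eta_m\in Y_{(\beta)}$ converge to $\eta$. The $\eta_m$ are $t$-tight. If
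$\beta=0$, the other hypothesis of Lemma 1, 2) follows from (3). If
$\beta\ge1$, use (4) to choose $p_0$ with $r(tk)>\beta$ for $k\ge p_0$. These
nodes $tk$ lie in $T$, and all $\eta_m$ are $tk$-tight. By (6),
$\lim_q\eta_m(\rho^t_{kq})=0$ for $k\ge p_0$. In either case Lemma 1 shows
that $\eta$ is $t$-tight, which proves the claim.

Taking $t=\emptyset$ and $\beta=\alpha$, we get $u\notin Y_{(\alpha)}$.
Together with (5), this proves (a).
\smallskip

{\it Part} (b). Use Lemma 2 with $J=\{1\}$. Choose strictly increasing maps
$\pi_t:\N\to\N$ $(t\in T)$ with disjoint ranges, and summable numbers $c_t>0$
with $c_\emptyset=1$. Form the vectors $y_s$ from
$$x^t_{kn}=c_tx_{\pi_t(k),\pi_t(n)},\qquad d^t_k=c_td_{\pi_t(k)},\qquad
u^t=c_tu.$$
It suffices to treat $C={\rm conv}\,L$, since taking the norm closure does not
change derived sets of positive order.

For a probability $\lambda$ on $S$ write $y(\lambda)=\sum_s\lambda(s)y_s$. Let
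$\lambda[s]$ be the total mass of $s$ and its extensions. Let $P_\beta$ consist
of the probabilities carried by $\{s:r(s)\le\beta\}$. We show that
\begin{equation}
(y(P_\beta))_{(1)}\subset y(P_{\beta+1}).
\end{equation}
Let $\lambda_m\in P_\beta$ and $y(\lambda_m)\to\eta$. Passing to a
subsequence, assume that $\lambda_m[s]\to\Lambda(s)$ for every $s$. Put
$\lambda(s)=\Lambda(s)-\sum_k\Lambda(sk)\ge0$. Induction on $r(s)$ gives
$\lambda[s]=\Lambda(s)$, so $\lambda$ is a probability.

For finite $I$, the functional $\varphi_I$ vanishes on $u$ and on all $d_k$,
and is nonnegative on all $x_{kn}$. Hence $y(\lambda_m)(\varphi_I)$ is at least
$c_t$ times the sum of $\lambda_m[tkn]$ over $\pi_t(k),\pi_t(n)\in I$. By
Lemma 1, 1),
\begin{equation}
\lim_{p\to\infty}\ \sup_m\sum_{k\ge p}\sum_n\lambda_m[tkn]=0\qquad(t\in T).
\end{equation}
The contribution of $t$ to $y(\lambda_m)$ is
$$\lambda_m[t]u^t+\sum_k\lambda_m[tk](d^t_k-u^t)
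+\sum_k\sum_n\lambda_m[tkn](x^t_{kn}-d^t_k).$$
Evaluate this at a functional from $X^*$. A bounded, coordinatewise convergent
sequence in $\ell_1$ converges on $c_0$. So we can let $m\to\infty$ in the
single sum, and in the inner sum for each fixed $k$. By (8) we can do so in
the double sum as well. The contributions are bounded by a constant times
$c_t$, and therefore $\eta=y(\lambda)$.

If $r(t)>\beta+1$, then by (4) all $\lambda_m$ vanish at $t$ and at $tk$ for
$k\ge p_0$, with some $p_0$. For $p\ge p_0$ the double sum in (8) then equals
$\lambda_m[t]-\sum_{k<p}\lambda_m[tk]$. Thus $\lambda(t)=0$, and (7) is proved.

It follows that $C_{(\beta)}\subset y(P_\beta)$ for every $\beta$. Conversely,
every $y(\lambda)$ belongs to $C_{(\alpha+1)}$. To see this, approximate
$\lambda$ in $\ell_1(S)$ by finitely supported probabilities, and in the $m$-th
approximation move the mass of $\emptyset$ to the one-term sequence $(m)$. By
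(5) the resulting vectors lie in the convex set $C_{(\alpha)}$, and they
converge to $y(\lambda)$. Hence $C_{(\alpha+2)}=C_{(\alpha+1)}\ni u$.

Finally, if $\lambda\in P_\alpha$, then $\lambda[(k)]>0$ for some $k$. With
$p=\pi_\emptyset(k)$, the functional
$\varphi_{[p,\infty)}-\varphi_{[p+1,\infty)}$ equals $\lambda[(k)]$ at
$y(\lambda)$ and vanishes at $u$. So $u\notin C_{(\alpha)}$.
\smallskip

{\it Part} (c). Again take $J=\{1\}$. Choose an injection
$(k,n)\mapsto m(k,n)\in\N$ on the pairs $k<n$. Let $Y$ be the closed span of
the vectors
$$x_{3k,3n}+k^{-1}x_{3m+1,3m+2},\qquad m=m(k,n).$$
If $f\in X^*$ vanishes on $Y$, then $\sup_n|f(x_{3k,3n})|\to0$ as
$k\to\infty$, so $u(f)=0$. Thus $u\in Y^{**}$.

The intervals $I_{kn}=[3m(k,n)+1,3m(k,n)+2]$ are disjoint. By (1), the operator
$R_k:Y\to\ell_1$, $R_ky=(k\varphi_{I_{kn}}(y))_{n>k}$, is bounded. Checking on
the spanning vectors, we get
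$$\rho_{3k,q}(y)=\sum_{3n>q}(R_ky)_n\qquad(y\in Y).$$
Since $\ell_1$ is weakly sequentially complete, $R_k^{**}$ maps
$Y_{(\omega_1)}$ into $\ell_1$. Hence $\lim_q\eta(\rho_{3k,q})=0$ for
$\eta\in Y_{(\omega_1)}$. If $p$ is not divisible by $3$, then $\rho_{pq}$
vanishes on $Y$ for $q>p$. By (3), Lemma 1 and transfinite induction, every
element of $Y_{(\omega_1)}$ is tight. Since $u$ is not tight, (c) follows.
$\square$
\medskip

Proof of Lemma 2. Choose a linear subspace $U\subset X_{(2)}$ of algebraic
dimension $|J|$ with $u\in U$ and $U\cap X_{(1)}=\{0\}$. Using a Hamel basis
of $U$, choose linear maps $D_l:U\to X_{(1)}$ such that $D_lv\to v$ for all
$v\in U$. Countably many vectors of $X$ suffice to approximate the images of
this basis. We may therefore replace $X$ by a separable subspace. Let $E$ be
the separable normed space spanned in $X^{**}$ by $X$, $U$ and all $D_lU$.

Each $f\in X^*$ acts on $E$ by $f(e)=e(f)$. For $\zeta\in E^*$ let
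$\bar\zeta$ be the restriction of $\zeta$ to $X$, acting on $E$ in this way.
Thus $\zeta$ and $\bar\zeta$ agree on $X$, but may differ elsewhere. Fix a free
ultrafilter $\mathcal U$ on $\N$ and put
$$\zeta'(v)=\lim_{l\to\mathcal U}\zeta(D_lv)\qquad(v\in U).$$
Let $F\subset E$ be finite and $\varepsilon>0$. For pairs in
$B_{E^*}\times B_{U^*}$, call $(\xi,\chi)$ an
$(F,\varepsilon)$-{\it successor} of $(\zeta,h)$ if
\begin{align*}
|\xi(e)-\zeta(e)|&\le\varepsilon,&|\bar\xi(e)-\zeta(e)|&\le\varepsilon
&&(e\in F),\\
|\chi(v)-h(v)|&\le\varepsilon,&|\xi'(v)-h(v)|&\le\varepsilon
&&(v\in F\cap U).
\end{align*}

A. {\it There is a set $\Omega\subset B_{E^*}\times B_{U^*}$ such that:}

(i) {\it every pair in $\Omega$ has an $(F,\varepsilon)$-successor in $\Omega$,
for all $F$ and $\varepsilon$;}

(ii) {\it for every nonzero $v_0\in U$, some $(\zeta,h)\in\Omega$ satisfies
$\zeta(v_0)\ne h(v_0)$.}

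Property (i) is preserved by unions, so we may fix $v_0$. Take $K,c_1,c_2$ for
$v_0$ from (F2), and let $Q$ be either of the two dense subsets of $K$ named
there. The closure of $Q$ in $(B_{E^*},w^*)$ is compact and metrizable.
Restriction to $X$ maps it continuously onto $K$. This map has a Borel right
inverse $z\mapsto\zeta_z$; for this and the category facts below see [11].
There is a dense $G_\delta$ set $G\subset K$, which we take the same for both
choices of $Q$, with the following properties.

(G1) The map $z\mapsto\zeta_z$, restricted to $G$, is continuous.

(G2) Each $D_lv$, as a function on $K$, is continuous at every point of $G$.

(G3) For $z\in G$, $v\in U$ and $\varepsilon>0$ there are $l_0$ and an open
neighbourhood $V$ of $z$ in $K$ such that $|(D_lv)(z')-v(z)|\le\varepsilon$
for $z'\in V\cap G$ and $l\ge l_0$.

Only $v$ from a countable Hamel basis need be considered. A Borel map has a
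continuous restriction to a dense $G_\delta$, and a function of the first Baire
class has a dense $G_\delta$ of continuity points. This gives a dense
$G_\delta$ set $G_0$ with (G1) and (G2). For fixed $v$ and $m$, the sets
$$\{z\in G_0:|(D_lv-D_{l'}v)(z)|\le1/m\text{ for all }l,l'\ge l_0\},
\qquad l_0\in\N,$$
are closed in $G_0$ and cover it. The union of their relative interiors is
dense in $G_0$. Let $G$ be the intersection of these unions over $v$ and $m$.
Then (G3) follows from the continuity of $D_{l_0}v$.

By (G3), the map $z\mapsto z|_U\in(B_{U^*},w^*)$ is continuous on $G$. Each
$\zeta_z$ is a limit in $E^*$ of a sequence $(f_m)$ from $Q$, and $f_m\to z$ in
$K$. Hence (G2) gives
\begin{equation}
\zeta_z(D_lv)=(D_lv)(z)\qquad(z\in G).
\end{equation}
Let $\Omega_Q$ be the closure of $\{(\zeta_z,z|_U):z\in G\}$ in the product of
the $w^*$-topologies.

By density it suffices to verify (i) for a pair $(\zeta_z,z|_U)$ with $z\in G$.
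Take $(f_m)$ as above. Since $G$ is dense and $\Omega_Q$ is compact, there is
$(\xi_m,\chi_m)\in\Omega_Q$ which is a limit of pairs $(\zeta_{z'},z'|_U)$ with
$z'\in G$, $z'\to f_m$. Then $\bar\xi_m=f_m\to\zeta_z$ on $E$. Continuity at
$z$ of the two maps on $G$ gives $\xi_m\to\zeta_z$ and $\chi_m\to z|_U$. Once
$f_m$ lies in the neighbourhood $V$ from (G3), formula (9) yields
$|\xi_m(D_lv)-v(z)|\le\varepsilon$ for all $l\ge l_0$. Thus $\xi_m'\to z|_U$ as
well, and $\Omega_Q$ satisfies (i).

For $z\in G$, the number $\zeta_z(v_0)$ is at most $c_1$ for one choice of $Q$
and at least $c_2$ for the other. One of these numbers differs from $v_0(z)$.
This gives (ii).
\smallskip

B. {\it Construction of the arrays.} For now, the $j$-th array will have
indices $j\le k<n$. Call a nonempty finite set $s\subset\N$ a {\it node} if
$\min s\in J$. Along with the vectors we choose a pair
$(\zeta_s,h_s)\in\Omega$ for every node, and write
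$f_s=\bar\zeta_s\in B_{X^*}$. Let $\delta\in(0,1/2]$ be an absolute constant,
specified in part C, and let $w_0=1$.

Before step $m$, we have all vectors whose indices are less than $m$, and the
pairs of all nodes $s\ne\{m\}$ with $\max s\le m$. Let $A_m$ be $1$ plus the
sum of the norms of these vectors. Put
$$w_m=\delta w_{m-1}/A_m,\qquad\varepsilon_m=\delta w_m.$$
In particular, $\varepsilon_{m+1}\le\varepsilon_m/2$. Step $m$ consists of four
choices.

(B1) If $m\in J$, choose a nonzero $u^m\in U$ annihilated by
$\zeta_s,f_s,h_s,\zeta_s'$ for the finitely many nodes already treated. For
$m=1$ take $u$. By (ii), after rescaling $u^m$ there is a pair
$(\zeta^m,h^m)\in\Omega$ with $\zeta^m(u^m)-h^m(u^m)=1$. Assign to the node
$\{m\}$ a $(\{u^1,\dots,u^m\},\varepsilon_m)$-successor of this pair.

(B2) For $j\in J$, $j\le m$, choose $d^j_m=D_lu^j$ with $l\ge m$ so that
$$|f_s(d^j_m)-f_s(u^j)|\le\varepsilon_m,\qquad
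|\zeta_s(d^j_m)-\zeta_s'(u^j)|\le\varepsilon_m\qquad(\max s\le m).$$
The first inequalities hold for all large $l$, and the second ones for $l$ in a
member of $\mathcal U$. By (F1), fix a sequence in $X$ which converges to
$d^j_m$ and is bounded by $\|d^j_m\|$.

(B3) For $j\in J$, $j\le k<m$, let $x^j_{km}$ be a term, of index at least $m$,
of the sequence fixed for $d^j_k$, such that
$$|f_s(x^j_{km})-f_s(d^j_k)|\le\varepsilon_m\qquad(\max s\le m).$$

(B4) Let $F_m$ be the finite set of all vectors $u^j,d^j_k,x^j_{kn}$ chosen so
far. For each node $s$ with $\max s\le m$, assign to $s\cup\{m+1\}$ an
$(F_m,\varepsilon_m)$-successor of $(\zeta_s,h_s)$.

The limits in condition 1) hold by construction. The $j$-th array is bounded by
$\sup_l\|D_lu^j\|$, which is finite.
\smallskip

C. {\it The lower estimate.} Let $x=\sum a^j_{kn}x^j_{kn}$ be a finite sum. Put
$a^j_{kn}=0$ for $k<j$, and $N_j=N(a^j)$. All constants implied by $O(\cdot)$
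below are absolute; in particular, they do not depend on $\delta$.

Fix $i\in J$ and an infinite sequence $i=m_0<m_1<\cdots$. Put
$I_l=[m_l,m_{l+1})$. Write $\zeta_l,f_l,h_l,\zeta_l'$ for the functionals of
the node $\{m_0,\dots,m_l\}$. The passage from $l$ to $l+1$ has tolerance
$\theta_l=\varepsilon_{m_{l+1}-1}$ and controls all vectors with indices less
than $m_{l+1}$. Note that
$$\sum_{l'\ge l}\theta_{l'}\le2\varepsilon_n\qquad(n\in I_l).$$
Let $f\in B_{X^*}$ be a $w^*$-cluster point of $(f_l)$. Since $f_l=\zeta_l$ on
$X$, (B3) and (B4) give
\begin{equation}
|f(x^j_{kn})-f_l(d^j_k)|\le3\varepsilon_n\qquad(n\in I_l).
\end{equation}
For a sequence $(c_n)_{n>k}$ put
${\rm var}_n\,c_n=|c_{k+1}|+\sum_{n>k}|c_{n+1}-c_n|$. Summation by parts and (2)
show that
\begin{equation}
\Big|\sum_na^j_{kn}c_n\Big|\le4N_j\,{\rm var}_n\,c_n.
\end{equation}

Fix $j$, and put $p_l=f_l(u^j)$ and $g_l=\zeta_l'(u^j)$. For $k\in I_l$ define
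$b_{kn}=p_l$ if $n\in I_l$, and $b_{kn}=g_l$ if $n\ge m_{l+1}$. We claim that
\begin{equation}
{\rm var}_n\big(f(x^j_{kn})-b_{kn}\big)=O(\varepsilon_k)\qquad
(k\ge\max(i,j)).
\end{equation}
Let $k\in I_l$ and $d=d^j_k$. By (10), replacing $f(x^j_{kn})$ by $f_{l'}(d)$
for $n\in I_{l'}$ changes the variation by $O(\varepsilon_k)$. The sequence in
(12) then becomes constant on each $I_{l'}$. Its value on $I_l$ is
$f_l(d)-f_l(u^j)$, and its value on $I_{l+1}$ is
$$\big(f_{l+1}(d)-\zeta_l(d)\big)+\big(\zeta_l(d)-\zeta_l'(u^j)\big).$$
Both are $O(\varepsilon_k)$ by (B2) and (B4). For $l'>l$, comparison with
$\zeta_{l'}(d)$ and $\zeta_{l'-1}(d)$ gives
$$|f_{l'+1}(d)-f_{l'}(d)|\le\theta_{l'}+2\theta_{l'-1}.$$
The sum of these jumps is $O(\varepsilon_k)$, which proves (12).

For the columns $j\le k<i$ put $b_{kn}=0$. Formula (10) and the same estimate
of the jumps for $l'\ge1$ give
$${\rm var}_n\,f(x^j_{kn})
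=O\Big(\sum_{n<i}\|x^j_{kn}\|+\|d^j_k\|+\varepsilon_i\Big).$$
The sum over these columns is $O(A_i)$. By (11) and (12), the number
$f(\sum_{k,n}a^j_{kn}x^j_{kn})$ therefore differs from
\begin{equation}
\begin{split}
\sum_{k,n}a^j_{kn}b_{kn}={}&g_0\,a^j([i,\infty))
+\sum_{l\ge1}(g_l-g_{l-1})\,a^j([m_l,\infty))\\
&+\sum_{l\ge0}(p_l-g_l)\,a^j(I_l)
\end{split}
\end{equation}
by $O(A_i)N_j$ if $j<i$, and by $O(\varepsilon_j)N_j$ if $j\ge i$. The identity
(13) holds because the entries with $k\in I_l$ add up to
$a^j([m_l,\infty))-a^j([m_{l+1},\infty))$.

Suppose that $j\le i$. In the chain
$(\zeta^i,h^i),(\zeta_0,h_0),(\zeta_1,h_1),\dots$ every pair is a successor of
the preceding one with respect to $u^j$. The tolerances add up to at most
$3\varepsilon_i$. Hence
$$p_l=\zeta^i(u^j)+O(\varepsilon_i),\quad g_l=h^i(u^j)+O(\varepsilon_i),\quad
\sum_{l\ge1}|g_l-g_{l-1}|=O(\varepsilon_i).$$
For $j<i$ we have $\|u^j\|\le A_i$, so (13) is $O(A_i)N_j$. For $j=i$ we have
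$p_l-g_l=1+O(\varepsilon_i)$, so (13) equals
$$\zeta'_{\{i\}}(u^i)\,a^i([i,\infty))+\sum_la^i(I_l)+O(\varepsilon_i)N_i.$$

Suppose that $j>i$. By (B1), all four functionals $\zeta_l,f_l,h_l,\zeta_l'$
vanish at $u^j$ as long as $m_l\le j$. The later pairs are successors with
respect to $u^j$, with total tolerance at most $2\varepsilon_j$. Thus $p_l$,
$g_l$ and $\sum_l|g_l-g_{l-1}|$ are $O(\varepsilon_j)$, and (13) is
$O(\varepsilon_j)N_j$.

Adding over $j$, we obtain
$$f(x)=\zeta'_{\{i\}}(u^i)\,a^i([i,\infty))+\sum_la^i(I_l)+O(\Delta_i),$$
where
$$\Delta_i=A_i\sum_{j<i}N_j+\sum_{j\ge i}\varepsilon_jN_j.$$
The first term does not depend on $m_1,m_2,\dots$. The second term vanishes
when all $I_l$ are one-point intervals. Subtracting the formula for that case
from the general one, we get
$$\Big|\sum_la^i(I_l)\Big|\le2\|x\|+O(\Delta_i).$$
To compute $N_i$ it suffices to use finite intervals contained in
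$[i,\infty)$. Any finite disjoint family of them can be completed to a
partition of $[i,\infty)$ by one-point intervals. Treating positive and
negative values $a^i(I)$ separately, we conclude that
$$N_i\le4\|x\|+\kappa\Delta_i\qquad(i\in J)$$
with an absolute constant $\kappa\ge1$.

Multiply by $w_i$ and add. Since $\sum_{i\ge1}w_i\le1$ and
$\sum_{i>j}w_iA_i\le2\delta w_j$, we have
$$\sum_iw_iN_i\le4\|x\|+3\kappa\delta\sum_jw_jN_j.$$
These sums are finite. With $\delta=1/(6\kappa)$ we get
$\sum_iw_iN_i\le8\|x\|$, which is condition 2).

It remains to shift the lower indices of each array so that they start at $1$,
and to multiply each array by a nonzero scalar so that $u^1=u$ and the bounds
of the arrays are summable. Neither operation affects the validity of 2).
$\square$
\medskip

{\bf Example.} {\it There is a separable space with
$\dim X_{(2)}/X_{(1)}=1$.}

Let $\mathcal J$ be the James space of null sequences of finite square
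variation. Its unit vectors form a shrinking basis, and $\mathcal J^{**}$ is
obtained by adjoining the constant sequence [12, 1.d.2]. Put
$\varphi_I(a)=a(I)$ and $Pa=(a([p,\infty)))_p$. Let $X$ be the completion of
the finitely supported arrays in the norm $\max\{N(a),\|Pa\|_{\mathcal J}\}$.

Let $K$ consist of $P^*B_{\mathcal J^*}$ and all sums
$\sum_l\pm\varphi_{I_l}$ over disjoint families of intervals. It is symmetric
and $w^*$-compact, and it determines the norm. Hence every point of $B_{X^*}$
is the barycenter of a probability on $K$. By dominated convergence, a bounded
sequence in $X_{(1)}$ that converges on $K$ is $w^*$-convergent, and an element
of $X_{(2)}$ is determined by its values on $K$. So the unit arrays $e_{kn}$
have an iterated limit $u=\lim_k\lim_ne_{kn}$. It is not tight, and Lemma 1
gives $u\notin X_{(1)}$.

Let $\eta\in X_{(2)}$. After subtracting a multiple of $u$ we have
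$P^{**}\eta\in\mathcal J$, so $\eta$ is tight. Taking second differences,
define a finitely supported array $a_m$ by prescribing, for $p<q$,
$$a_m([p,q])=\begin{cases}
\eta(\varphi_{[p,q]})&\text{if }q\le m,\\
\eta(\varphi_{[p,\infty)})&\text{if }p\le m<q,\\
0&\text{if }m<p.
\end{cases}$$
In a disjoint family at most one interval is of the middle type, so
$N(a_m)\le2\|\eta\|$. Also $Pa_m\to P^{**}\eta$ in norm. Weak sequential
completeness of $\ell_1$ gives
$\eta(\sum\pm\varphi_{I_l})=\sum\pm\eta(\varphi_{I_l})$. Together with
tightness, this shows that $a_m\to\eta$ on $K$. Thus $\eta\in X_{(1)}$.
$\square$
\bigskip

REFERENCES
\smallskip

1. Banach S. Th\'eorie des op\'erations lin\'eaires (Warszawa, 1932).

2. Ostrovskii M.I. $w^*$-derived sets of transfinite order of subspaces of dual
Banach spaces, Dopovidi Akad. Nauk Ukrain. RSR, Ser. A (1987), no. 10, 9--12;
arXiv:math/9303203.

3. Ostrovskii M.I. Weak$^*$ closures and derived sets for convex sets in dual
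Banach spaces, arXiv:2112.04670.

4. Argyros S.A., Godefroy G., Rosenthal H.P. Descriptive set theory and Banach
spaces, in: Handbook of the Geometry of Banach Spaces, vol. 2 (North-Holland,
2003), 1007--1069.

5. Odell E., Rosenthal H.P. A double-dual characterization of separable Banach
spaces containing $l^1$, Israel J. Math. 20 (1975), 375--384.

6. Pelczar-Barwacz A., Silber Z., Wawrzycki T. Banach spaces with arbitrary
finite Baire order, arXiv:2509.08906.

7. McWilliams R.D. A note on weak sequential convergence, Pacific J. Math. 12
(1962), 333--335.

8. Saint Raymond J. Fonctions bor\'eliennes sur un quotient, Bull. Sci. Math.
100 (1976), 141--147.

9. Talagrand M. A new type of affine Borel function, Math. Scand. 54 (1984),
183--188.

10. Diestel J. Sequences and Series in Banach Spaces (Springer, 1984).

11. Kechris A.S. Classical Descriptive Set Theory (Springer, 1995).

12. Lindenstrauss J., Tzafriri L. Classical Banach Spaces I (Springer, 1977).
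\bigskip

\centerline{\bf COMMENTARY}
\smallskip

The history of long chains in duals of separable spaces, from Mazurkiewicz and
Banach to McGehee, Sarason, Godun and [2], is told in the survey [13]. That
survey points out that nonseparable preduals had received little attention. Our
problem is of this kind: if $X$ is separable and $X_{(2)}\ne X_{(1)}$, then $X$
contains $\ell_1$ by [5], and $X^*$ is nonseparable.

Iterated closures in second duals were considered by McWilliams [14, 15]. For
each countable $\alpha\ge2$ he built a special space containing a cone whose
$\alpha$-th closure is not norm closed. Talagrand's space [9] showed that the
Baire class of a functional does not bound its intrinsic class. That space also
has the Schur property, which is not asserted in (c). Spurn\'y [16] separated
the two second classes for the affine functions on a simplex.

Argyros, Godefroy and Rosenthal [4] raised the question of the possible Baire
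orders. (Their class with a countably infinite index $\alpha$ is our
$X_{(\alpha+1)}$; the finite indices agree.) The closest earlier work is that
of Pelczar-Barwacz, Silber and Wawrzycki [6]. They constructed separable spaces
of each Baire order up to $\omega$ in that convention, and a nonuniversal space
of order $\omega_1$. The theorem above concerns an arbitrary given space. It
shows, for instance, that each of their spaces of order between $3$ and
$\omega$ has subspaces of larger order than its own.

Several ideas in the proof have earlier sources. Lemma 2 takes the place of the
basic sequence of Davis and Johnson [17], on which [2] rests. The use of linear
relations that break down one level at a time, as (6) does, comes from [2].
Replacing independent arrays by positivity in (b) follows the treatment of
convex sets in [18, 19, 3]. The choice of functionals in part B adapts the
classical Cantor schemes of Hurewicz (see [11]), and the norm $N$ belongs to
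the family of interval norms going back to James.

I do not know whether the subspace in (a) can always be chosen to have order
exactly $\alpha+1$, as the convex set in (b) does.
\smallskip

13. Ostrovskii M.I. Weak$^*$ sequential closures in Banach space theory and
their applications, in: General Topology in Banach Spaces (Nova Science, 2001);
arXiv:math/0203139.

14. McWilliams R.D. Iterated $w^*$-sequential closure of a Banach space in its
second conjugate, Proc. Amer. Math. Soc. 16 (1965), 1195--1199.

15. McWilliams R.D. On iterated $w^*$-sequential closure of cones, Pacific J.
Math. 38 (1971), 697--715.

16. Spurn\'y J. Baire classes of Banach spaces and strongly affine functions,
Trans. Amer. Math. Soc. 362 (2010), 1659--1680.

17. Davis W.J., Johnson W.B. Basic sequences and norming subspaces in
non-quasi-reflexive Banach spaces, Israel J. Math. 14 (1973), 353--367.

18. Ostrovskii M.I. Weak$^*$ closures and derived sets in dual Banach spaces,
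Note Mat. 31 (2011); arXiv:1003.5176.

19. Silber Z. Weak$^*$ derived sets of convex sets in duals of non-reflexive
spaces, J. Funct. Anal. 281 (2021), 109259.

\end{document}
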